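\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\birth}{\mathsf{b}}
\newcommand{\coal}{\mathsf{c}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\X}{\mathrm{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\cv}{\xrightarrow[n\to\infty]{}}
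\newcommand{\cvloi}{\xrightarrow[n\to\infty]{(d)}}

\title{Uniform attachment with freezing:\\ A short proof of the scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellin, Blanc-Renaudie, Kammerer and Kortchemski proved that uniform attachment trees with freezing converge, after rescaling, to a random compact real tree when the number of active vertices is of the order of the square root of the size. We give a short, self-contained proof of this theorem. Tightness, originally obtained by chaining, follows from one computation: the difference between the reciprocals of two lineage counts is a supermartingale. The finite-dimensional marginals come from a product of commuting matrices. The proof does not need the original assumption on the maximal number of active vertices, which settles a question left open by these authors. The two non-critical regimes follow in a few more lines.
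\end{abstract}

\section{Introduction}

This paper is about the large-scale geometry of a model of random trees introduced by Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKKa}, whose scaling limits they determined in \cite{BBKKb}. Our purpose is to give a simpler proof of the main theorem of \cite{BBKKb}, which concerns the critical regime.

\paragraph{Uniform attachment with freezing.}
The input is a deterministic sequence $(\X_i)_{i\ge1}$ of signs. At time $0$ there is one vertex, the root, and it is \emph{active}. At step $i$, one of the active vertices is picked uniformly at random. If $\X_i=1$ it receives a new active child, and if $\X_i=-1$ it is \emph{frozen}, so that it is never picked again. As long as it has not vanished, the number of active vertices at time $i$ is
\[
S_i=1+\X_1+\dots+\X_i .
\]

\paragraph{Scaling limits.}
Run $n$ steps, and suppose that $S_{\lfloor nt\rfloor}$ behaves like $n^\alpha f(t)$ with $\alpha\in(0,1)$. It is shown in \cite{BBKKb} that distances are of order $n^{1-\alpha}$ and that the shape of the tree changes at $\alpha=1/2$. Below this value the limit is a segment, and above it typical vertices span a star. At $\alpha=1/2$ the limit is a random compact real tree $\T(f)$, described by a time change of an inhomogeneous Kingman coalescent due to Aldous \cite{Ald98}.

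The critical case is the difficult one. In \cite[Sec.~6.3--6.4]{BBKKb}, the genealogy of $k$ random vertices is identified through a density formula and a local limit theorem for increasing plane forests. In \cite[Sec.~6.5]{BBKKb}, tightness is obtained by chaining, from a tail bound on the distance between a typical vertex and $k$ others which is uniform in $k\le n^{1/3}$. That bound uses the extra assumption $\max_{i\le n}S_i=O(\sqrt n)$, and whether one can do without it is left open there. Our proof needs neither the local limit theorem, nor chaining, nor the extra assumption.

\paragraph{Main ideas.}
Read backwards in time, the tree is a coalescent in which all pairs of lineages merge at the same rate. When there are $z\ge2$ lineages, there are $z(z-1)/2$ pairs, and a merger increases $1/z$ by $1/(z(z-1))$. So \emph{the reciprocal of the number of lineages grows at a mean speed which does not depend on that number}. Now let $N$ count the lineages of a population, and $K$ those of a sample of size $m$ taken from it. The difference $1/K-1/N$ starts below $1/m$ and does not grow in mean, while the growth of $1/N$ soon makes $N$ of order one. Two bounded integers with close reciprocals are equal. Hence $K=N$ with high probability, which says that \emph{every} lineage has met the sample. Since this controls all the vertices at once, no union bound over vertices or scales is needed for it, and no rate of convergence either.

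There are two further simplifications. We encode the genealogy of $k$ vertices by a partition of $\{1,\dots,k\}$, so that its convergence amounts to $\prod_i(I+p_iQ)\to e^{\lambda Q}$ for a finite matrix $Q$. We also replace the pairings of up and down steps in \cite[Lemma 4.2]{BBKKb} by the remark that the indicator of the up steps converges weakly to $1/2$.

\paragraph{Relation with earlier work.}
No result of \cite{BBKKa,BBKKb} is used without proof, but several ingredients are theirs. The time reversal (Lemma \ref{lem:reversal}) comes from \cite{BBKKa}; as in Engel and Lodewijks \cite{EL26}, we keep the frozen vertices in the forests at all times. Lemma \ref{lem:dist} and its proof are essentially \cite[Proposition 4.3]{BBKKb}, and the limiting coalescent is that of \cite{Ald98,BBKKb}. Approximating a tree by finitely many random vertices goes back to Aldous \cite{Ald93}, and the matrix product to Kingman \cite{Kin82}. Our bound on $N$ is a form of the classical coming down from infinity (see \cite{Ber09}); a recursion for $1/(\E[N]-1)$ plays a similar role in \cite[Sec.~6.5]{BBKKb}. The pair $(K,N)$ was studied, for constant populations, by Saunders, Tavar\'e and Watterson \cite{STW84}.

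Two later papers treat related models. Blanc-Renaudie and Kammerer \cite{BK24} extend the approach of \cite{BBKKb} to trees with prescribed degrees and heights. Li, Wang and Zheng \cite{LWZ25} prove tightness of Cannings trees by cutting them into a fixed number of slices, as we do. They bound the number of lineages that cross a slice, and then show by a separate argument that each of them carries macroscopic mass. The supermartingale $1/K-1/N$ replaces such a mass estimate; to our knowledge, this use of it is new.

\paragraph{Plan of the paper.}
The results are stated in Sec.~\ref{sec:results}. We reverse time in Sec.~\ref{sec:reversal} and estimate distances in Sec.~\ref{sec:distances}. The supermartingale argument is in Sec.~\ref{sec:tight}. The non-critical regimes are treated in Sec.~\ref{sec:noncritical}, which is not needed for the critical regime, treated in Sec.~\ref{sec:critical}.

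\section{Scaling limits: main results}
\label{sec:results}

For every $n\ge1$, let $(\X_i^n)_{i\ge1}$ be a sequence of signs whose walk satisfies $S_i^n\ge1$ for $0\le i\le n$. Let $\T_n$ be the tree obtained after $n$ steps, equipped with the graph distance $d^n$ and the uniform probability measure $\mu_n$ on its vertices. We write $c\cdot\T_n$ when distances are multiplied by $c$.

Let $\alpha\in(0,1)$, and let $f:[0,1]\to\R_+$ be measurable with $1/f\in\mathrm L^1([0,1])\cap\mathrm L^2_{\mathrm{loc}}((0,1))$. Our standing assumptions are those of \cite{BBKKb}: the functions $g_n(t)=n^\alpha/S^n_{\lfloor nt\rfloor}$ satisfy
\begin{gather}
g_n\cv 1/f\quad\text{in }\mathrm L^1([0,1]),
\tag{$\mathsf{Lim}^{\alpha}_{1/f}$}\label{hyp:1}\\
\int_s^t g_n^2\cv\int_s^t\frac1{f^2}\quad\text{for all }0<s<t<1.
\tag{$\mathsf{Lim}^{\alpha}_{1/f^2}$}\label{hyp:2}
\end{gather}
Throughout, $[k]=\{1,\dots,k\}$, the random variables $B_1,B_2,\dots$ are i.i.d.\ uniform on $(0,1)$, and
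\[
h(t)=\int_0^t\frac{\dd s}{2f(s)},\qquad 0\le t\le1 .
\]

Let $\K$ be the set of compact metric spaces with a Borel probability measure, up to measure-preserving isometry. The Gromov--Hausdorff--Prokhorov (GHP) distance $\dGHP$ between two such spaces is the infimum, over their isometric embeddings in a common metric space, of the Hausdorff distance between the images plus the Prokhorov distance between the image measures. We use two standard facts: $(\K,\dGHP)$ is complete and separable \cite[Sec.~6]{Mie09}, and a Gromov--Hausdorff limit of compact real trees is a real tree \cite[Sec.~2]{EPW06}.

\subsection{Critical regime}

\begin{theorem}\label{thm:critical}
Assume \eqref{hyp:1} and \eqref{hyp:2} with $\alpha=1/2$. There is a random measured compact real tree $\T(f)$, whose law depends only on $f$, such that for the GHP topology
\[
\frac1{\sqrt n}\cdot\T_n\cvloi\T(f).
\]
Moreover, $\T(f)$ is the limit in distribution, as $k\to\infty$, of the finite spaces $\T^k(f)$ defined in Sec.~\ref{ssec:limit}.
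\end{theorem}

This is \cite[Theorem 2.3]{BBKKb} without the hypothesis $\max_{i\le n}S_i^n=O(\sqrt n)$. That hypothesis forces $f$ to be essentially bounded, and it can fail even when $f=1$: let $S^n$ go straight up to $\lceil n^{2/3}\rceil$, then straight down to $\lceil\sqrt n\rceil$, and alternate up and down steps afterwards.

\subsection{Non-critical regimes}

The same estimates give Theorems 2.2 and 2.6 of \cite{BBKKb}.

\begin{theorem}\label{thm:noncritical}
Assume \eqref{hyp:1} and \eqref{hyp:2}.
\begin{enumerate}
\item[(1)] If $\alpha<1/2$, then $n^{\alpha-1}\cdot\T_n$ converges in probability, for the GHP topology, to the segment $[0,h(1)]$ equipped with the law of $h(B_1)$.
\item[(2)] If $\alpha>1/2$, let $V_0$ be the root of $\T_n$, let $V_1,\dots,V_k$ be independent uniform vertices, and set $B_0=0$. Then
\[
\big(n^{\alpha-1}d^n(V_j,V_\ell)\big)_{0\le j<\ell\le k}\cvloi\big(h(B_j)+h(B_\ell)\big)_{0\le j<\ell\le k}.
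\]
\end{enumerate}
\end{theorem}

\section{Uniform attachment with freezing: reversing time}
\label{sec:reversal}

From now on we often omit $n$ from the notation, which is collected in Table \ref{tab:notation}.

\begin{table}[htbp]
\caption{Notation of Sec.~\ref{sec:reversal}. Everything depends on $n$.}
\label{tab:notation}
\centering
\begin{tabular}{cl}
\toprule
$\V$ & deterministic set of names of the vertices\\
$\F_i$ & forest on $\V$ formed by the edges created after time $i$\\
$\birth(v)$ & last time at which $v$ is active\\
$\coal(u,v)$ & coalescence time of $u$ and $v$\\
$\Ht_i(v)$ & distance from $v$ to the root of its tree in $\F_i$\\
$p_i$ & probability that two given active trees of $\F_i$ merge in $\F_{i-1}$\\
$q_i$ & probability that a given active tree of $\F_i$ is grafted on another one\\
$\lambda(a,a')$ & sum of the $p_i$ over $a<i\le a'$\\
\bottomrule
\end{tabular}
\end{table}

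Give the name $i$ to the vertex frozen at step $i$, and give the names $n+1,\dots,n+S_n$, in uniformly random order, to the vertices still active at time $n$. The set $\V$ of names is deterministic. So is $\birth(v)=\min(v-1,n)$, the last time at which $v$ is active.

For $0\le i\le n$, let $\F_i$ be the forest on $\V$ made of the edges created at steps $i+1,\dots,n$. Each of its trees contains exactly one vertex that exists at time $i$, and we root it there. Thus $\F_n$ has no edges, $\F_0=\T_n$, and $v$ is isolated in $\F_i$ for $i\ge\birth(v)$. Call a tree of $\F_i$ \emph{active} if its root is active at time $i$. There are $S_i$ active trees, and their union is $\{v:\birth(v)\ge i\}$. Set $\G_i=\sigma(\F_n,\dots,\F_i)$.

\begin{lemma}[\cite{BBKKa}]\label{lem:reversal}
If $\X_i=-1$, then $\F_{i-1}=\F_i$. If $\X_i=1$, then conditionally on $\G_i$ the forest $\F_{i-1}$ is obtained by picking a uniform ordered pair of distinct active trees of $\F_i$, and making the root of the second a child of the root of the first.
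\end{lemma}

\begin{proof}
Call \emph{history} a sequence of rooted forests which these rules can produce from the edgeless forest on $\V$, the active trees at time $i$ being those contained in $\{v:\birth(v)\ge i\}$. There are $\prod_{i\le n:\,\X_i=1}S_i(S_i-1)$ histories. The forward construction, with the final naming, has $S_n!\prod_{i=1}^nS_{i-1}$ equally likely outcomes. These two numbers are equal, because $S_{i-1}\,S_i!/S_{i-1}!$ is $S_i(S_i-1)$ if $\X_i=1$ and $1$ if $\X_i=-1$. Every outcome gives a history and can be recovered from it, since the history shows the named tree and the step at which each edge was created. Hence $(\F_n,\dots,\F_0)$ is a uniform history, which is the claim.
\end{proof}

For $u\ne v$, let $\coal(u,v)$ be the largest $i$ such that $u$ and $v$ lie in the same tree of $\F_i$, and set $\coal(v,v)=\birth(v)$. In both cases $\coal(u,v)\le\birth(u)\wedge\birth(v)$. Let $\Ht_i(v)$ be the distance from $v$ to the root of its tree in $\F_i$. Since trees are joined by their roots,
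\begin{equation}\label{eq:dH}
d^n(u,v)=\Ht_{\coal(u,v)}(u)+\Ht_{\coal(u,v)}(v).
\end{equation}
Finally, set $p_i=1/\binom{S_i}2$ and $q_i=1/S_i$ if $\X_i=1$, set $p_i=q_i=0$ if $\X_i=-1$, and write $\lambda(a,a')=\sum_{a<i\le a'}p_i$.

\section{Distances and coalescence times}
\label{sec:distances}

\subsection{Deterministic estimates}

\begin{lemma}\label{lem:det}
As $n\to\infty$, the following estimates hold uniformly over integers $0\le a\le a'\le n$, where in (iii) we restrict $a/n$ and $a'/n$ to a fixed compact subinterval of $(0,1)$:
\begin{enumerate}
\item[(i)] $\#\{v\in\V:\birth(v)<a\}=a/2+o(n)$ and $\#\V=n/2+o(n)$;
\item[(ii)] $n^{\alpha-1}\sum_{a<i\le a'}q_i=h(a'/n)-h(a/n)+o(1)$;
\item[(iii)] $n^{2\alpha-1}\lambda(a,a')=\int_{a/n}^{a'/n}f^{-2}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0<f<\infty$ almost everywhere, \eqref{hyp:1} shows that $S_{\lfloor nt\rfloor}\to\infty$ and $S_{\lfloor nt\rfloor}/n\to0$ in Lebesgue measure on $[0,1]$. If $S_i\ge2\e n$, then the $\lfloor\e n\rfloor$ preceding values of $S$ are at least $\e n$. Therefore $\max_{i\le n}S_i=o(n)$. This gives (i), as the two cardinalities are $(a+1-S_a)/2$ and $(n+1+S_n)/2$.

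Let $\chi_n$ be equal to $\1_{\X_i=1}$ on $[\frac{i-1}n,\frac in)$. Then $\int_0^{a/n}\chi_n=(a+S_a-1)/(2n)$, so $\int_0^t\chi_n\to t/2$ uniformly. Consequently, if $\varphi_n\to\varphi$ in $\mathrm L^1(U)$ for an interval $U\subset[0,1]$, then
\begin{equation}\label{eq:weak}
\int_s^t\chi_n\varphi_n\cv\frac12\int_s^t\varphi\qquad\text{uniformly in }s,t\in U.
\end{equation}
Indeed, this is clear if $\varphi_n=\varphi$ is a step function, and the general case follows by approximation in $\mathrm L^1$ because $0\le\chi_n\le1$.

The function $\theta_n(t)=S_{\lfloor nt\rfloor}/(S_{\lfloor nt\rfloor}+1)$ is bounded by $1$ and tends to $1$ in measure. Since $S_i=S_{i-1}+1$ when $\X_i=1$,
\[
n^{\alpha-1}\sum_{a<i\le a'}q_i=\int_{a/n}^{a'/n}\chi_n\,\theta_ng_n,
\qquad
n^{2\alpha-1}\lambda(a,a')=2\int_{a/n}^{a'/n}\chi_n\,\theta_ng_n^2 .
\]
Now $\theta_ng_n\to1/f$ in $\mathrm L^1([0,1])$. By \eqref{hyp:2} and Scheff\'e's lemma, $g_n^2\to f^{-2}$ in $\mathrm L^1_{\mathrm{loc}}((0,1))$, hence also $\theta_ng_n^2\to f^{-2}$. So (ii) and (iii) follow from \eqref{eq:weak}.
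\end{proof}

We sample vertices as follows. Take $(B_j)$ independent of the forests, and let $V_j$ be the element of rank $\lceil B_j\,\#\V\rceil$ in $\V$, for the increasing order. The $V_j$ are i.i.d.\ uniform vertices, independent of the forests, and by (i),
\begin{equation}\label{eq:birth}
\birth(V_j)/n\cv B_j\qquad\text{almost surely.}
\end{equation}
In particular, almost surely $V_1,\dots,V_k$ are distinct for large $n$.

\subsection{Concentration of distances}

For $u,v\in\V$, set
\[
D^n(u,v)=h\Big(\frac{\birth(u)}n\Big)+h\Big(\frac{\birth(v)}n\Big)-2h\Big(\frac{\coal(u,v)}n\Big).
\]

\begin{lemma}\label{lem:dist}
As $n\to\infty$, both of the following quantities tend to $0$ in probability:
\[
\max_{v\in\V,\ 0\le a\le\birth(v)}\Big|n^{\alpha-1}\Ht_a(v)-h\Big(\frac{\birth(v)}n\Big)+h\Big(\frac an\Big)\Big|,
\qquad
\max_{u,v\in\V}\big|n^{\alpha-1}d^n(u,v)-D^n(u,v)\big|.
\]
\end{lemma}

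\begin{proof}
For $1\le i\le\birth(v)$, Lemma \ref{lem:reversal} shows that, given $\G_i$, the increment $\Ht_{i-1}(v)-\Ht_i(v)$ is a Bernoulli variable of parameter $q_i$. So $H=\Ht_a(v)$ is a sum of independent Bernoulli variables, with mean $\sum_{a<i\le\birth(v)}q_i=O(n^{1-\alpha})$. Bernstein's inequality \cite[Chapter 2]{BLM13} gives
\[
\P\big(|H-\E H|\ge x\big)\le2\exp\Big(-\frac{x^2}{2\E H+x}\Big),\qquad x>0.
\]
For $x=\e n^{1-\alpha}$ this is at most $2\exp(-cn^{1-\alpha})$, with $c>0$ independent of $n$, $v$ and $a$. There are at most $(n+1)^2$ pairs $(v,a)$, so a union bound and Lemma \ref{lem:det}\,(ii) prove the first claim. The second follows from it by \eqref{eq:dH}.
\end{proof}

\section{Approximation by finitely many vertices}
\label{sec:tight}

\subsection{Every lineage meets the sample}

The next bound is the heart of the proof. It holds for every $n$ and uses neither \eqref{hyp:1} nor \eqref{hyp:2}.

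\begin{proposition}\label{prop:cover}
Let $0\le i_0<i_1<i_2\le n$ be integers with $\lambda(i_0,i_1)>0$, and let $M$ be a deterministic non-empty subset of $\{w\in\V:i_1\le\birth(w)<i_2\}$. For every integer $L\ge1$,
\[
\P\Big(\exists v\in\V:\ \birth(v)\ge i_2\text{ and }\max_{w\in M}\coal(v,w)<i_0\Big)\le\frac{L^2}{\#M}+\frac2{L\,\lambda(i_0,i_1)}.
\]
\end{proposition}

\begin{proof}
For $i_0\le i\le i_2$, let $K_i$ be the number of trees of $\F_i$, active or not, that meet $M$, and let $N_i$ be the number of those that meet $M\cup\{v:\birth(v)\ge i_2\}$. Then $1\le K_i\le N_i$ and $K_{i_2}=\#M$, and the event in the statement is $\{K_{i_0}<N_{i_0}\}$.

The inactive trees counted by $K_i$ and by $N_i$ are the same: they are the isolated vertices $w\in M$ with $\birth(w)<i$. Let $y_i$ be their number. Let $Z$ be either $K$ or $N$, and let $i_0<i\le i_2$. By Lemma \ref{lem:reversal}, given $\G_i$, we have $Z_{i-1}=Z_i-1$ with probability $\binom{Z_i-y_i}2p_i$, and $Z_{i-1}=Z_i$ otherwise. Since $\frac1{z-1}-\frac1z=\frac1{z(z-1)}$,
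\begin{equation}\label{eq:drift}
\E\Big[\frac1{Z_{i-1}}-\frac1{Z_i}\,\Big|\,\G_i\Big]=\frac{p_i}2\,\psi_{y_i}(Z_i),
\qquad
\psi_y(z)=\begin{cases}\big(1-\frac yz\big)\big(1-\frac y{z-1}\big)&\text{if }z\ge y+2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We use this identity twice.

\emph{Step 1.} Each $\psi_y$ is non-decreasing and $K_i\le N_i$. So $1/K_i-1/N_i$ is a non-negative supermartingale as $i$ decreases, and it starts below $1/\#M$. It is at least $1/L^2$ when $K_i<N_i\le L$. By Markov's inequality,
\[
\P(K_{i_0}<N_{i_0}\le L)\le\frac{L^2}{\#M}.
\]

\emph{Step 2.} For $i_0<i\le i_1$ we have $y_i=0$, so $\psi_{y_i}(N_i)=1$ on the event $\{N_i>L\}$. This event belongs to $\G_i$ and contains $\{N_{i_0}>L\}$. Hence
\[
\frac{\lambda(i_0,i_1)}2\,\P(N_{i_0}>L)
\le\E\Big[\sum_{i_0<i\le i_1}\1_{N_i>L}\Big(\frac1{N_{i-1}}-\frac1{N_i}\Big)\Big]
\le\sum_{z>L}\Big(\frac1{z-1}-\frac1z\Big)=\frac1L .
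\]
Adding the bounds on the two probabilities completes the proof.
\end{proof}

\subsection{Gromov--Hausdorff--Prokhorov approximation}

Let $X_n=n^{\alpha-1}\cdot\T_n$. Let $X_{n,k}$ be its subspace $\{V_1,\dots,V_k\}$, equipped with the measure $\mu_{n,k}=\frac1k\sum_{j\le k}\delta_{V_j}$.

\begin{proposition}\label{prop:approx}
If $\alpha\le1/2$, then for every $\e>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(\dGHP(X_n,X_{n,k})>\e\big)=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the sets.} Let $R_{n,k}=n^{\alpha-1}\max_{v\in\V}\min_{j\le k}d^n(v,V_j)$. We show that
\begin{equation}\label{eq:net}
\lim_{k\to\infty}\limsup_{n\to\infty}\P(R_{n,k}>\e)=0 .
\end{equation}
Fix an integer $m\ge3$ such that $h$ varies by at most $\e/4$ on every interval of length at most $4/m$, and set $i_\ell=\lfloor\ell n/m\rfloor$. For $1\le\ell\le m-2$, let
\[
M_\ell=\{V_j:\ j\le k,\ i_\ell\le\birth(V_j)<i_{\ell+1}\}.
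\]
Let $E_\ell$ be the event that $M_\ell\neq\varnothing$ and that every $v$ with $\birth(v)\ge i_{\ell+1}$ satisfies $\coal(v,w)\ge i_{\ell-1}$ for some $w\in M_\ell$.

Since $\alpha\le1/2$ and $1/f>0$, Lemma \ref{lem:det}\,(iii), applied to the upper half of $[i_{\ell-1},i_\ell]$, gives $\lambda_0>0$ such that $\lambda(i_{\ell-1},i_\ell)\ge\lambda_0$ for all these $\ell$ and all large $n$. Proposition \ref{prop:cover}, applied conditionally on $(B_j)$, then yields
\[
\P(E_\ell^c)\le\E\Big[1\wedge\frac{L^2}{\#M_\ell}\Big]+\frac2{L\lambda_0}.
\]
By \eqref{eq:birth}, $\#M_\ell$ converges as $n\to\infty$ to a binomial variable with parameters $(k,1/m)$. Letting $n$, then $k$, then $L$ tend to infinity, we get $\lim_k\limsup_n\P(E_\ell^c)=0$.

Suppose that $E_1,\dots,E_{m-2}$ all occur, and let $v\in\V$. If $i_{\ell+1}\le\birth(v)\le i_{\ell+2}$ for some $1\le\ell\le m-2$, take the vertex $w\in M_\ell$ provided by $E_\ell$. Otherwise $\birth(v)<i_2$, and we take $\ell=1$ and any $w\in M_1$. In both cases $\birth(v)$, $\birth(w)$ and $\coal(v,w)$ lie in $[i_{\ell-1},i_{\ell+2}]$, whose length is at most $4n/m$ for $n\ge m$. Thus $D^n(v,w)\le\e/2$, and \eqref{eq:net} follows from Lemma \ref{lem:dist}.

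\emph{Step 2: the measures.} Let $r\le k$. Split $\V$ into cells $A_1,\dots,A_r$ by assigning each vertex to the nearest of $V_1,\dots,V_r$, ties going to the smallest index, and set $\Delta=\sum_{j\le r}|\mu_{n,k}(A_j)-\mu_n(A_j)|$. Given the cells, $V_{r+1},\dots,V_k$ are i.i.d.\ of law $\mu_n$, so a variance bound gives $\E\Delta\le r(r/k+1/\sqrt k)$.

If $R_{n,r}\le\e$, the cells have diameter at most $2\e$ in $X_n$. The Prokhorov distance between $\mu_n$ and $\mu_{n,k}$ is then at most $2\e+\Delta$, and $\dGHP(X_n,X_{n,k})\le3\e+\Delta$. Therefore
\[
\P\big(\dGHP(X_n,X_{n,k})>4\e\big)\le\P(R_{n,r}>\e)+\frac r\e\Big(\frac rk+\frac1{\sqrt k}\Big).
\]
Let $n$, then $k$, then $r$ tend to infinity, and use \eqref{eq:net}.
\end{proof}

It remains to find the limit of $X_{n,k}$ for fixed $k$, for which it is enough to find that of its distance matrix. Indeed, a pseudo-distance $D$ on $[k]$ defines an element of $\K$, namely the quotient metric space with the image of the uniform measure, and this element depends continuously on $D$. (If $\|D-D'\|_\infty\le2\delta$, the two spaces can be embedded with corresponding points at distance $\delta$, so their GHP distance is at most $2\delta$.)

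\section{Scaling limits: non-critical regimes}
\label{sec:noncritical}

\begin{proof}[Proof of Theorem \ref{thm:noncritical}]
Condition on $(B_j)$, and fix distinct $j,\ell\ge1$ and $0<t<B_j\wedge B_\ell$. Write $a=\lceil nt\rceil$ and $a'=\birth(V_j)\wedge\birth(V_\ell)$. For large $n$, Lemma \ref{lem:reversal} gives
\[
1-\lambda(a,a')\le\P\big(\coal(V_j,V_\ell)<nt\big)=\prod_{a<i\le a'}(1-p_i)\le e^{-\lambda(a,a')},
\]
and $\lambda(a,a')\sim n^{1-2\alpha}\int_t^{B_j\wedge B_\ell}f^{-2}$ by \eqref{eq:birth} and Lemma \ref{lem:det}\,(iii). So $\coal(V_j,V_\ell)/n$ converges in probability, to $B_j\wedge B_\ell$ if $\alpha<1/2$ and to $0$ if $\alpha>1/2$.

If $\alpha>1/2$, assertion (2) follows from \eqref{eq:birth} and Lemma \ref{lem:dist}, since $d^n(V_0,V_j)=\Ht_0(V_j)$.

If $\alpha<1/2$, we get in the same way $n^{\alpha-1}d^n(V_j,V_\ell)\to|h(B_j)-h(B_\ell)|$ in probability. Thus $X_{n,k}$ converges in probability to $\{h(B_1),\dots,h(B_k)\}\subset\R$ with its empirical measure. As $k\to\infty$, this space converges almost surely to $[0,h(1)]$ equipped with the law of $h(B_1)$. Proposition \ref{prop:approx} now gives (1).
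\end{proof}

\section{Scaling limits: critical regime}
\label{sec:critical}

In this section $\alpha=1/2$.

\subsection{The limiting coalescent}
\label{ssec:limit}

Fix $k\ge1$. For $J\subset[k]$, let $Q_J$ be the generator, on the finite set of partitions of $[k]$, under which each pair of blocks contained in $J$ merges at rate $1$. Given $B_1,\dots,B_k$, let $(\Pi_t)_{0<t\le1}$ be the Markov process, run with $t$ decreasing, which starts from the partition into singletons and has generator
\[
f(t)^{-2}\,Q_{J(t)},\qquad\text{where }J(t)=\{j\in[k]:B_j\ge t\}.
\]
In other words, $\Pi$ does not move above $\max_{j\le k}B_j$, and if $J(\cdot)=J$ on $(s,t]$ with $0<s<t<1$, then its transition matrix from $t$ to $s$ is $\exp\big(Q_J\int_s^tf^{-2}\big)$.

For $j\ne\ell$, let $C_{j,\ell}$ be the supremum of the times $t$ at which $j$ and $\ell$ are in the same block of $\Pi_t$, with $\sup\varnothing=0$. Set $C_{j,j}=B_j$, and
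\[
D(j,\ell)=h(B_j)+h(B_\ell)-2h(C_{j,\ell}).
\]
This is a pseudo-distance on $[k]$, because $C_{j,m}\wedge C_{m,\ell}\le C_{j,\ell}$ and $C_{j,m}\vee C_{m,\ell}\le B_m$. We let $\T^k(f)$ be the element of $\K$ that it defines.

\subsection{Convergence}

\begin{lemma}\label{lem:fdd}
For every $k\ge1$, $X_{n,k}$ converges in distribution to $\T^k(f)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Condition on $B_1,\dots,B_k$, and take $n$ so large that $V_1,\dots,V_k$ are distinct. Let $\Pi^n_i$ be the partition of $[k]$ in which $j$ and $\ell$ are in the same block when $V_j$ and $V_\ell$ are in the same tree of $\F_i$. By Lemma \ref{lem:reversal}, $(\Pi^n_n,\dots,\Pi^n_0)$ is a Markov chain started from singletons, and its transition matrix from $i$ to $i-1$ is $I+p_iQ_{J_i^n}$, where $J_i^n=\{j\in[k]:\birth(V_j)\ge i\}$.

Suppose that $a/n\to s$ and $a'/n\to t$, with $0<s<t<1$. Lemma \ref{lem:det}\,(iii) gives $\lambda(a,a')\to\int_s^tf^{-2}$ and, applied to single steps, $\max_{a<i\le a'}p_i\to0$. So for every $J\subset[k]$, taking logarithms of commuting matrices,
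\begin{equation}\label{eq:product}
\prod_{a<i\le a'}(I+p_iQ_J)=\exp\Big(\lambda(a,a')\,Q_J+O\Big(\sum_{a<i\le a'}p_i^2\Big)\Big)\cv\exp\Big(Q_J\int_s^tf^{-2}\Big).
\end{equation}

Let $W$ be a finite subset of $(0,1)\setminus\{B_1,\dots,B_k\}$. Cut time at the points $\lceil nt\rceil$, $t\in W$, and $\birth(V_j)$, $j\in[k]$. By \eqref{eq:birth}, for large $n$ they are in the same order as the corresponding points $t$ and $B_j$. The chain does not move above the highest cut. Between two consecutive cuts $J_i^n$ is constant, so \eqref{eq:product} applies. Hence $(\Pi^n_{\lceil nt\rceil})_{t\in W}$ converges in distribution to $(\Pi_t)_{t\in W}$.

For $j\ne\ell$ and $t\in W$, we have $\coal(V_j,V_\ell)/n\ge t$ exactly when $j$ and $\ell$ share a block of $\Pi^n_{\lceil nt\rceil}$. Likewise, almost surely, $C_{j,\ell}\ge t$ exactly when they share a block of $\Pi_t$. As $W$ is arbitrary, $(\coal(V_j,V_\ell)/n)_{j\ne\ell}$ converges in distribution to $(C_{j,\ell})_{j\ne\ell}$. By \eqref{eq:birth} and the continuity of $h$, the matrix $(D^n(V_j,V_\ell))_{j,\ell}$ converges in distribution to $D$, conditionally on $(B_j)$ and therefore also unconditionally. By Lemma \ref{lem:dist}, so does the distance matrix of $X_{n,k}$.
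\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For random elements $X,Y$ of $\K$, let $\rho(X,Y)$ be the Prokhorov distance between their laws. Since $\K$ is complete and separable, this distance is complete and metrizes convergence in distribution \cite[Sec.~6]{Bil99}. By Lemma \ref{lem:fdd} and Proposition \ref{prop:approx},
\[
\delta_k:=\limsup_{n\to\infty}\rho\big(X_n,\T^k(f)\big)=\limsup_{n\to\infty}\rho(X_n,X_{n,k})\xrightarrow[k\to\infty]{}0 .
\]
As $\limsup_{n,n'\to\infty}\rho(X_n,X_{n'})\le2\delta_k$ for every $k$, the laws of the $X_n$ form a Cauchy sequence. So $X_n$ converges in distribution to a random element $\T(f)$ of $\K$. Moreover $\rho(\T(f),\T^k(f))=\delta_k\to0$. This proves the last assertion of the theorem, and shows that the law of $\T(f)$ depends only on $f$.

Finally, replacing each edge of $X_n$ by a segment of length $n^{-1/2}$ gives a measured compact real tree within GHP distance $n^{-1/2}$ of $X_n$. Such trees form a closed subset of $\K$, so $\T(f)$ is almost surely a real tree by the Portmanteau theorem.
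\end{proof}

\end{document}
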